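\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem A}
\newtheorem*{q}{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\P{{\mathcal{P}}}
\def\Q{{\mathcal{Q}}}

\begin{document}

\title[Projection lattices and idempotents]{Lattice isomorphisms of projection lattices via idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mori's theorem that a lattice isomorphism between projection lattices of von Neumann algebras, without type I$_1$ and I$_2$ direct summands, comes from a unique ring isomorphism between the algebras of locally measurable operators.
The lattice isomorphism induces a bijection between idempotents that preserves vanishing products, and a single identity among three idempotents then yields both addition and multiplication.
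\end{abstract}

\maketitle

\section{Introduction}
The projections of a von Neumann algebra $M$ form a complete lattice $\P(M)$.
How much algebraic structure does an isomorphism of such lattices carry?
For matrices of size at least three, the answer is the fundamental theorem of projective geometry.
Von Neumann's theory of regular rings \cite[Part II, Chapter IV]{N} shows that in type II$_1$ a lattice isomorphism comes from a ring isomorphism between the algebras of affiliated operators.
Fillmore and Longstaff \cite{FL} settled the case of type I$_\infty$ factors, and Dye \cite{Dy} treated lattice isomorphisms that also preserve orthogonality.

The general answer was found by Mori in 2020.
Write $LS(M)$ for the algebra of locally measurable operators, and $l(x)$ for the left support of $x\in LS(M)$.

\begin{thm}[Mori \cite{Mo}]
Let $\Phi\colon \P(M)\to\P(N)$ be a lattice isomorphism, where $M$ and $N$ are von Neumann algebras and $M$ has no direct summand of type I$_1$ or I$_2$.
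Then exactly one ring isomorphism $\Psi\colon LS(M)\to LS(N)$ satisfies $l(\Psi(x))=\Phi(l(x))$ for every $x\in LS(M)$.
\end{thm}

In the absence of finite type I summands, these ring isomorphisms are now completely described \cite{Mo, AK, Mo3}.
Ghosh \cite{Gh} has recently applied Theorem A to lattices of operator ranges.
The only earlier proof of Theorem A known to us is the one in \cite{Mo}.
It combines Halmos's two projection theorem, an invertibility criterion from \cite{Mo2}, and von Neumann's coordinatization, carried out with graphs of unbounded operators.

The proof in this paper needs none of these results.
It has two parts.
First, we recognize in $\P(M)$ the pairs that occur as the range and the kernel of an idempotent of $LS(M)$.
Consequently $\Phi$ induces a bijection $e\mapsto e'$ between idempotents, and
\[
f_1\cdots f_n=0\iff f_1'\cdots f_n'=0 .
\]
Second, we apply this to the identity
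\[
(1-e_1-w)(1-e_2-x)(e_1+y+z)=z-xy-w .
\]
Here $e_1,e_2,e_3$ are orthogonal projections with sum $1$, and $x,y,z,w$ lie in suitable off-diagonal corners, so that the three factors are idempotents.
Thus the relation $w=z-xy$ is preserved, which gives $\Psi$.
Apart from the definition of $LS(M)$ as a $^*$-algebra, we use only spectral theory and textbook facts on comparison of projections.

Several ideas come from earlier work.
The first part is a variant of Mori's lattice characterization of LS-orthogonality \cite[Lemma 3.6]{Mo}, with a different proof.
The link between the modular law and the angle between two subspaces is due to Mackey \cite{Ma}, whose construction with almost parallel vectors we adapt; it was pursued for von Neumann algebras by Topping \cite{T} and Bures \cite{B}.
Ranges and kernels of idempotents are used in \cite{Gh} to detect boundedness once Theorem A is available.
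Encoding an operator by its graph, with a third summand to compute sums and products, is von Neumann's idea; see \cite{St} for modules.
Recovering a ring from its off-diagonal corners is a familiar technique, see for example \cite{V}.
Our last lemma uses an exhaustion argument of Dye \cite[Lemma 7]{Dy}, as does \cite{Mo}.

Section \ref{preliminaries} collects the elementary tools, and Section \ref{main} proves Theorem A.
In Section \ref{questions} we compare the two proofs and raise a question.

\section{Preliminaries}\label{preliminaries}
Let $M\subset B(H)$ be a von Neumann algebra.
For $p,q\in\P(M)$ we put $p^\perp:=1-p$, and we write $p\precsim q$ if $v^*v=p$ and $vv^*\leq q$ for some $v\in M$.
We use the following two standard facts.
\begin{itemize}
\item For each $g\in\P(M)$ there is a largest central projection $z_0$ such that $z_0g$ is finite.
For every nonzero central projection $z\leq z_0^\perp$, the projection $zg$ is properly infinite and has central support $z$ \cite[Proposition 6.3.7]{KR}.
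\item If $g$ is properly infinite, $f$ is countably decomposable, and the central support of $g$ dominates $f$, then $f\precsim g$ \cite[Theorem 6.3.4]{KR}.
\end{itemize}

\subsection{Locally measurable operators}
A closed densely defined operator $x$ affiliated with $M$ is \emph{locally measurable} if there are central projections $z_n\nearrow1$ and numbers $c_n>0$ such that each $z_n\chi_{(c_n,\infty)}(\lvert x\rvert)$ is finite.
With the closures of the usual sum and product, these operators form a $^*$-algebra $LS(M)\supset M$ \cite{Se, Y}.
The \emph{left support} $l(x)=\chi_{(0,\infty)}(xx^*)$ is the least $p\in\P(M)$ with $px=x$.
Clearly $l(x+y)\leq l(x)\vee l(y)$.

For $y\in LS(M)$ and $p\in\P(M)$, the equation $yp=0$ means that $pH$ lies in the closed subspace $\ker y$.
Hence, if $yp=0$ for all $p$ in a family of projections, the same holds for the join of the family.
Since $x=l(x)x$, and $l(x)$ is the join of the projections $\chi_{(1/n,\infty)}(xx^*)\in xx^*M$, we have $yx=0$ if and only if $y\,l(x)=0$.
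Altogether, for any family $(x_i)$ in $LS(M)$,
\begin{equation}\label{ann}
yx_i=0\ \text{ for all } i\iff y\,\bigvee\nolimits_i l(x_i)=0 .
\end{equation}

\subsection{Idempotents}
For an idempotent $e\in LS(M)$, we call the projections $l(e)$ and $l(1-e)$ its \emph{range} and its \emph{kernel}.
Their join is $1$, because $1=e+(1-e)$.

\begin{lemma}\label{idem}
Let $p,q\in\P(M)$ satisfy $p\vee q=1$.
An element $e\in LS(M)$ is an idempotent with range $p$ and kernel $q$ if and only if $ep=p$ and $eq=0$.
There is at most one such $e$, and it satisfies
\begin{equation}\label{action}
l(ex)=(l(x)\vee q)\wedge p,\qquad x\in LS(M).
\end{equation}
\end{lemma}
\begin{proof}
For an idempotent with range $p$ and kernel $q$, apply \eqref{ann} to $(1-e)e=0$ and $e(1-e)=0$ to get $ep=p$ and $eq=0$.
Conversely, assume these two equations.
By \eqref{ann}, an element $y$ with $yp=yq=0$ is zero.
This gives uniqueness, and also $p^\perp e=0$ and $q^\perp(1-e)=0$.
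Hence $e^2=epe=pe=e$, $l(e)\leq p$ and $l(1-e)\leq q$.
The reverse inequalities follow from $p=ep$ and $q=(1-e)q$.

Put $s:=l(ex)$ and $t:=(l(x)\vee q)\wedge p$.
From $ex=x-(1-e)x$ we get $s\leq t$.
On the other hand, $(s^\perp e)x=0$ and $(s^\perp e)q=0$, so $s^\perp et=0$ by \eqref{ann}.
As $et=t$, this says $t\leq s$.
\end{proof}

\subsection{Three full projections}
For additive subgroups $A,B$ of a ring, $AB$ denotes the group of finite sums of products $ab$ with $a\in A$, $b\in B$.

\begin{lemma}\label{full}
If $M$ has no direct summand of type I$_1$ or I$_2$, then there are orthogonal projections $e_1,e_2,e_3\in M$ with sum $1$ such that $1\in Me_iM$ for each $i$.
\end{lemma}
\begin{proof}
The algebra $M$ is a direct sum of algebras of type I$_\kappa$, for cardinals $\kappa\geq3$, and an algebra with no type I part.
In type I$_\kappa$ the unit is a sum of $\kappa$ equivalent orthogonal projections, which we divide into three groups as evenly as possible.
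In the last summand the unit is a sum of three equivalent orthogonal projections \cite[Lemma 6.5.6]{KR}.
Adding over all summands, we get $e_1,e_2,e_3$.
Fix $i$.
Since $n\leq5\lfloor n/3\rfloor$ for $n\geq3$, the unit of each summand, and hence the unit of $M$, is a sum of five (possibly zero) projections $\precsim e_i$.
Thus $1=\sum_{m=1}^5v_m^*e_iv_m$ for some $v_m\in M$.
\end{proof}

\section{Lattice isomorphisms of projection lattices}\label{main}
Throughout this section $M$, $N$ and $\Phi$ are as in Theorem A.
Put $R:=LS(M)$ and $S:=LS(N)$.
Fix $e_1,e_2,e_3$ as in Lemma \ref{full}, and put $R_{ij}:=e_iRe_j$.
Since $Re_jR=R$, we have
\begin{equation}\label{peirce}
R_{ij}R_{jk}=R_{ik}\qquad\text{for all } i,j,k .
\end{equation}

We start with the easy converse of Theorem A, which is \cite[Proposition 3.1]{Mo}.

\begin{proposition}\label{converse}
For every ring isomorphism $\Psi\colon R\to S$, the rule $l(x)\mapsto l(\Psi(x))$ defines a lattice isomorphism from $\P(M)$ onto $\P(N)$.
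\end{proposition}
\begin{proof}
By \eqref{ann}, $l(x)\leq l(y)$ holds if and only if $zy=0$ implies $zx=0$.
This condition is preserved by $\Psi$ and $\Psi^{-1}$.
\end{proof}

Next we dispose of uniqueness.
If $\Psi$ is as in Theorem A and $e\in R$ is an idempotent, then $\Psi(e)$ is an idempotent with range $\Phi(l(e))$ and kernel $\Phi(l(1-e))$.
By Lemma \ref{idem}, $\Psi(e)$ is determined by $\Phi$.
Idempotents generate $R$ as a ring: for $i\neq j$, each $x\in R_{ij}$ is the difference of the idempotents $e_j+x$ and $e_j$, and $R_{ii}=R_{ij}R_{ji}$.
So there is at most one $\Psi$.

\subsection{Transporting idempotents}
The following proposition is the analytic part of the proof.
It holds for every von Neumann algebra, in particular for $N$.

\begin{proposition}\label{key}
Let $M\subset B(H)$ be any von Neumann algebra, and let $p,q\in\P(M)$ satisfy $p\vee q=1$.
The following are equivalent.
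\begin{enumerate}
\item Some idempotent of $LS(M)$ has range $p$ and kernel $q$.
\item $(s\vee q)\wedge p=s$ for every $s\in\P(M)$ with $s\leq p$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$ Put $x=s$ in \eqref{action}.

$(2)\Rightarrow(1)$ Taking $s=0$ gives $p\wedge q=0$, so the positive operator $a:=pq^\perp p$ has support $p$.
For $n\geq1$ put $g_n:=\chi_{(0,16^{-n})}(a)$.
Then
\[
p\geq g_n\searrow0,\qquad \lVert q^\perp g_n\rVert=\lVert g_nag_n\rVert^{1/2}\leq4^{-n}.
\]
Let $z_n$ be the largest central projection such that $z_ng_n$ is finite.
The sequence $(z_n)$ increases; put $z:=1-\bigvee_nz_n$.

Suppose $z=0$.
Let $h$ be the inverse of $a$ on $pH$, extended by zero on $p^\perp H$.
Since $\chi_{(16^n,\infty)}(h)=g_n$, we have $h\in LS(M)$.
The element $e:=hpq^\perp$ satisfies $ep=ha=p$ and $eq=0$, so (1) follows from Lemma \ref{idem}.

It remains to rule out $z\neq0$.
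In that case each $zg_n$ is properly infinite with central support $z$.
In particular $zp\neq0$, so we can choose $n_1$ and a unit vector $\xi\in z(p-g_{n_1})H$.
Let $f\leq z(p-g_{n_1})$ be the least projection of $M$ that fixes $\xi$.
It is countably decomposable, because the vector state of $\xi$ is faithful on $fMf$.
Hence there are $v_n\in M$ with $v_n^*v_n=f$ and $v_nv_n^*\leq g_n$.
Using $g_n\searrow0$, choose $n_1<n_2<\cdots$ inductively so that $\lVert g_{n_{k+1}}v_{n_k}\xi\rVert\leq1/k$.
Put
\[
w_k:=(g_{n_k}-g_{n_{k+1}})v_{n_k},\qquad t:=f+\sum_{k\geq1}2^{-k}w_k^*\in M .
\]
We have $w_k=pw_kf$ and $\lVert q^\perp w_k\rVert\leq4^{-k}$.
The projections $f,l(w_1),l(w_2),\ldots$ are mutually orthogonal, so $tf=f$ and $tw_k=2^{-k}w_k^*w_k$.
Moreover,
\[
\xi_k:=w_k^*w_k\xi=\xi-v_{n_k}^*g_{n_{k+1}}v_{n_k}\xi\longrightarrow\xi .
\]
Let $s\in\P(M)$ be the projection onto $pH\cap\ker t$.
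Both $\xi_k$ and $2^kw_k\xi$ lie in $pH$ and are sent to $\xi_k$ by $t$, so their difference lies in $sH$.
Therefore
\[
sH+qH\ni(\xi_k-2^kw_k\xi)+2^kqw_k\xi=\xi_k-2^kq^\perp w_k\xi\longrightarrow\xi .
\]
Thus $\xi$ lies in the range of $(s\vee q)\wedge p$, which equals $s$ by (2).
This is impossible, since $t\xi=\xi\neq0$.
\end{proof}

\begin{corollary}\label{transport}
There is a bijection $e\mapsto e'$ from the idempotents of $R$ onto those of $S$ such that $(1-e)'=1-e'$ and
\begin{equation}\label{products}
\Phi(l(f_1\cdots f_n))=l(f_1'\cdots f_n')
\end{equation}
for all $n\geq 1$ and all idempotents $f_1,\ldots,f_n\in R$.
In particular, $f_1\cdots f_n=0$ if and only if $f_1'\cdots f_n'=0$.
\end{corollary}
\begin{proof}
Condition (2) of Proposition \ref{key} is preserved by $\Phi$ and $\Phi^{-1}$.
So we may let $e'$ be the unique idempotent with range $\Phi(l(e))$ and kernel $\Phi(l(1-e))$, and this defines a bijection with $(1-e)'=1-e'$.
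Equation \eqref{products} follows from \eqref{action} by induction on $n$.
\end{proof}

\subsection{Construction of the ring isomorphism}
We have $e_ie_j=0$ for $i\neq j$, and $(1-e_1)(1-e_2)(1-e_3)=0$.
By Corollary \ref{transport}, $e_1',e_2',e_3'$ are therefore orthogonal idempotents with sum $1$.
Put $S_{ij}:=e_i'Se_j'$.

Let $\{i,j,k\}=\{1,2,3\}$.
The set $e_j+R_{ij}+R_{kj}$ consists precisely of the idempotents $f$ with
\[
f(1-e_j)=0\quad\text{and}\quad e_j(1-f)=0 ,
\]
and its subset $e_j+R_{ij}$ is cut out by the further equation $e_kf=0$.
The same description holds in $S$.
Hence $f\mapsto f'$ maps $e_j+R_{ij}+R_{kj}$ onto $e_j'+S_{ij}+S_{kj}$, and $e_j+R_{ij}$ onto $e_j'+S_{ij}$.
For all $i\neq j$ we thus obtain bijections $\psi\colon R_{ij}\to S_{ij}$, with $\psi(0)=0$, from the formula
\[
(e_j+x)'=e_j'+\psi(x),\qquad x\in R_{ij}.
\]

\begin{lemma}\label{corners}
Let $\{i,j,k\}=\{1,2,3\}$.
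Then $\psi$ is additive on $R_{ik}$, and for $x\in R_{ij}$, $y\in R_{jk}$, $z\in R_{ik}$ we have
\[
\psi(xy)=\psi(x)\psi(y),\qquad (e_k+y+z)'=e_k'+\psi(y)+\psi(z).
\]
\end{lemma}
\begin{proof}
Write $(e_k+y+z)'=e_k'+y_1+z_1$ with $y_1\in S_{jk}$ and $z_1\in S_{ik}$.
For $w\in R_{ik}$, multiplying out gives
\begin{align*}
(1-e_k-w)(1-e_j-x)(e_k+y+z)&=z-xy-w,\\
(1-e_k'-\psi(w))(1-e_j'-\psi(x))(e_k'+y_1+z_1)&=z_1-\psi(x)y_1-\psi(w).
\end{align*}
The factors in the first line are idempotents, and those in the second line are their images.
The first product vanishes for $w=z-xy$, hence so does the second:
\[
\psi(z-xy)=z_1-\psi(x)y_1 .
\]
Taking $x=0$ shows $z_1=\psi(z)$.
Interchanging $i$ and $j$ shows $y_1=\psi(y)$.
Thus $\psi(z-xy)=\psi(z)-\psi(x)\psi(y)$.

By \eqref{peirce}, any $w\in R_{ik}$ is a finite sum $\sum_mx^{(m)}y^{(m)}$ with $x^{(m)}\in R_{ij}$ and $y^{(m)}\in R_{jk}$.
Repeated use of the last formula gives
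\[
\psi(z-w)=\psi(z)-\sum\nolimits_m\psi(x^{(m)})\psi(y^{(m)}).
\]
The case $z=w$ shows that the sum on the right equals $\psi(w)$.
This proves both $\psi(xy)=\psi(x)\psi(y)$ and $\psi(z-w)=\psi(z)-\psi(w)$.
\end{proof}

\begin{lemma}\label{extension}
There is a ring isomorphism $\Psi\colon R\to S$ such that $\Psi(e_i)=e_i'$ for each $i$, and $\Psi=\psi$ on $R_{ij}$ for $i\neq j$.
\end{lemma}
\begin{proof}
For $i\neq j$ let $G_{ij}:=\{(x,\psi(x))\mid x\in R_{ij}\}$, an additive subgroup of the ring $R\times S$.
For distinct $i,j,k$, Lemma \ref{corners} and \eqref{peirce} give $G_{ij}G_{jk}=G_{ik}$.
It follows that $G_{ij}G_{ji}=G_{ik}G_{kj}G_{ji}=G_{ik}G_{ki}$.
So $G_{ii}:=G_{ij}G_{ji}\subset R_{ii}\times S_{ii}$ does not depend on $j\neq i$.
Furthermore,
\begin{gather*}
G_{ii}G_{ij}=G_{ik}G_{ki}G_{ij}=G_{ij},\qquad
G_{ji}G_{ii}=G_{ji}G_{ik}G_{ki}=G_{ji},\\
G_{ii}G_{ii}=G_{ii}G_{ij}G_{ji}=G_{ii}.
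\end{gather*}
Products whose inner indices differ are zero.
Hence the sum $G$ of the nine groups $G_{ij}$ is a subring of $R\times S$.
We show that it is the graph of the required map.

Fix $i\neq j$.
We first claim that $b\in S_{ii}$ and $bS_{ij}=0$ imply $b=0$.
Since $e_i\in R_{ij}R_{ji}$, we have $e_i=\bigvee_{x\in R_{ij}}l(x)$.
Applying \eqref{products} to $x=e_i(e_j+x)$ gives $\Phi(l(x))=l(\psi(x))$.
Therefore $l(e_i')=\Phi(e_i)=\bigvee_{x\in R_{ij}}l(\psi(x))$, and \eqref{ann} gives $b=be_i'=0$.

By \eqref{peirce}, every $a\in R_{ii}$ occurs in some pair $(a,b)\in G_{ii}$.
For such a pair, $G_{ii}G_{ij}=G_{ij}$ yields
\[
b\,\psi(x)=\psi(ax),\qquad x\in R_{ij}.
\]
By the claim, $a=0$ forces $b=0$, and $a=e_i$ forces $b=e_i'$.
If $b=0$, then $aR_{ij}=0$, so $a=0$ by \eqref{peirce}.
Thus each of the nine groups is the graph of an injective additive map between corresponding corners, and $G$ is the graph of an injective ring homomorphism $\Psi\colon R\to S$ with $\Psi(e_i)=e_i'$.

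The image of $\Psi$ contains $S_{ij}$ for $i\neq j$.
Applying $\Psi$ to $e_i\in R_{ij}R_{ji}$ gives $e_i'\in S_{ij}S_{ji}$.
So the image also contains $S_{ii}=S_{ii}e_i'\subset S_{ij}S_{ji}$, and $\Psi$ is onto.
\end{proof}

\begin{lemma}
The isomorphism $\Psi$ satisfies $l(\Psi(x))=\Phi(l(x))$ for every $x\in R$.
\end{lemma}
\begin{proof}
Let $\Phi_0$ be the lattice isomorphism that Proposition \ref{converse} associates with $\Psi$.
We must show $\Phi=\Phi_0$.
Let $E$ be the union of the three sets $e_k+(1-e_k)Re_k$.
By Lemmas \ref{corners} and \ref{extension}, $\Psi(f)=f'$ for $f\in E$.
By \eqref{products}, $\Phi$ and $\Phi_0$ therefore agree on
\[
\Q:=\{l(f_1f_2)\mid f_1,f_2\in E\}.
\]

Every nonzero $p\in\P(M)$ dominates a nonzero member of $\Q$.
Indeed, choose $k$ with $a:=e_kpe_k\neq0$.
Functional calculus gives $h\in e_kMe_k$ such that $g:=ah$ is a nonzero projection.
Let $j\neq k$.
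By \eqref{peirce} there is a nonzero $x\in gR_{kj}$, and it satisfies $e_kphx=gx=x$.
The idempotents $f_1:=e_k+(1-e_k)ph$ and $f_2:=e_j+x$ belong to $E$, and
\[
f_1f_2=x+(1-e_k)phx=phx\neq0 .
\]
So $0\neq l(f_1f_2)\leq p$.

Now let $p\in\P(M)$ be arbitrary, and let $p_0$ be the join of the members of $\Q$ below $p$.
Then $p-p_0$ dominates no nonzero member of $\Q$, so $p=p_0$.
As $\Phi$ and $\Phi_0$ preserve arbitrary joins, $\Phi(p)=\Phi_0(p)$.
\end{proof}

This completes the proof of Theorem A.

\section{Questions}\label{questions}
Let us indicate where the proof above is shorter than the one in \cite{Mo}.

On the analytic side, Proposition \ref{key} replaces the use of Halmos's theorem and of \cite[Lemma 2.2]{Mo2}.
The proof of that lemma finds mutually orthogonal equivalent projections in a sequence of spectral bands, by one argument in types I and III and another in type II; see also \cite[Section 2.3]{Mo3}.
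We need only that $w_k^*w_k$ tends to the identity on a single vector, and this can be arranged in the same way for all types.

On the algebraic side, the idempotents $e_i'$ are used as they come.
They need not be made self-adjoint, and no unit has to be normalized.
Formula \eqref{action} replaces all computations with domains and cores.
Since the $e_i$ need not be equivalent, one argument covers all matrix sizes and their direct sums.

After Proposition \ref{key}, the proof uses little more than ring theory and spectral projections.
The proposition itself, however, relies on a vector state.
This suggests the following question, which we do not settle here.

\begin{q}
Does Proposition \ref{key}, and with it Theorem A, hold for $AW^*$-algebras and their algebras of locally measurable operators?
\end{q}

\end{document}
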